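\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inp}[2]{\langle #1, #2 \rangle}
\newcommand{\dmu}{\,d\mu}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Dom}{Dom}

\title[Rigidity and stability for the spectral comparison theorem]{Rigidity and stability for the Gaussian spectral comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of E.~Milman says that if $\mu$ is a $1$-log-concave measure on $\R^n$ and $\gamma$ is the standard Gaussian, then the eigenvalues of their weighted Laplacians satisfy $\lambda_k(\mu) \ge \lambda_k(\gamma)$ for every $k$. For $k \le n$, equality is known to force $\mu$ to split off a $k$-dimensional Gaussian factor. We solve the rigidity problem for all $k$: equality for a single eigenvalue forces a Gaussian factor of an explicit dimension $d(k)$, which is best possible. If equality holds up to an error $\delta$, then $d(k)$ principal variances of $\mu$ are at least $1 - 2\lambda_k(\gamma)\delta$, in any dimension, and the linear rate is sharp. Both statements follow from an extension of Klartag's improved Lichnerowicz inequality to the whole spectrum, which also strengthens the polynomial approximation theorem of Bizeul and Klartag.
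\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma = \gamma_n$ be the standard Gaussian measure on $\R^n$. A probability measure $\mu$ is called $1$-log-concave if it has a log-concave density with respect to $\gamma$. Let $H^1(\mu)$ be the completion of $C_c^\infty(\R^n)$ in the norm $(\int (f^2 + |\nabla f|^2)\dmu)^{1/2}$. The eigenvalues $0 = \lambda_0(\mu) \le \lambda_1(\mu) \le \cdots$ of the weighted Laplacian of $\mu$ are
\begin{equation}\label{eq:minmax}
\lambda_k(\mu) = \inf_{\substack{E \subset H^1(\mu) \\ \dim E = k + 1}} \ \max_{f \in E \setminus \{0\}} \frac{\int |\nabla f|^2\dmu}{\int f^2\dmu}.
\end{equation}
The eigenvalues of $\gamma$ are the integers $m \ge 0$, where $m$ has multiplicity $\binom{n + m - 1}{m}$, the number of monomials of degree $m$.

The Brascamp--Lieb inequality \cite{BL76} gives $\lambda_1(\mu) \ge 1$. Using Caffarelli's contraction theorem \cite{C00}, E.~Milman showed that the Gaussian minimizes all the other eigenvalues as well.

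\begin{theorem}[Spectral comparison \cite{M18}]\label{thm:milman}
If $\mu$ is $1$-log-concave on $\R^n$, then for every $k \ge 1$,
\begin{equation}\label{eq:milman}
\lambda_k(\mu) \ge \lambda_k(\gamma).
\end{equation}
\end{theorem}

This paper concerns what equality, or near-equality, in \eqref{eq:milman} for one value of $k$ implies about $\mu$. We say that $\mu$ has a \emph{Gaussian factor of dimension $d$} if, after a rigid motion, $\mu = \gamma_d \otimes \nu$ for a measure $\nu$ on $\R^{n - d}$.

The answer is well understood for $k \le n$, that is, when $\lambda_k(\gamma) = 1$. In this range equality forces a Gaussian factor of dimension $k$. This was proved for weighted manifolds by Cheng and Zhou \cite{CZ17}, for general $1$-log-concave measures by De Philippis and Figalli \cite{DF17}, and for $RCD(1, \infty)$ spaces by Gigli, Ketterer, Kuwada and Ohta \cite{GKKO20}. A stability estimate was given in \cite{DF17}, and a dimension-free one by Courtade and Fathi \cite{CF20}.

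For the first eigenvalue, the deficit can also be bounded in terms of the covariance matrix $\Sigma$ of $\mu$. We denote the eigenvalues of $\Sigma$ by $\sigma_1 \ge \cdots \ge \sigma_n$. Affine test functions in \eqref{eq:minmax} show that $\sigma_i \le 1/\lambda_i(\mu) \le 1$.

\begin{theorem}[Improved Lichnerowicz inequality, Klartag \cite{K23}]\label{thm:klartag}
If $\mu$ is $1$-log-concave, then $\lambda_1(\mu) \ge \sigma_1^{-1/2}$.
\end{theorem}

Much less is known for $k > n$. An inequality of Cordero-Erausquin \cite{CE17}, extended by Bonnefont and Joulin \cite{BJ17}, gives $\lambda_{n + 1}(\mu) \ge \lambda_1(\mu) + 1$. Hence $\lambda_k(\mu) = \lambda_k(\gamma) = 2$ implies that there is at least one Gaussian direction. On the line, differentiating an eigenfunction gives the classical bound $\lambda_{k + 1}(\mu) \ge \lambda_k(\mu) + 1$, which settles the case $n = 1$; see also Serres \cite{S22} for one-dimensional stability results by Stein's method. In the opposite direction, Bertrand and Fathi \cite{BF22} showed that if $\lambda_1$ is nearly $1$, then there are eigenvalues near the higher integers. To our knowledge, for $n \ge 2$ and $\lambda_k(\gamma) \ge 3$ it has not been shown that equality in \eqref{eq:milman} forces any Gaussian factor.

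\subsection{The reduction to polynomial approximation}
Suppose that $\cP$ is a $k$-dimensional space of polynomials, and that every $f \in H^1(\mu)$ satisfies
\begin{equation}\label{eq:approx}
\Lambda \min_{p \in \cP} \int (f - p)^2\dmu \le \int |\nabla f|^2\dmu.
\end{equation}
Each space $E$ in \eqref{eq:minmax} contains a nonzero function orthogonal to $\cP$, so \eqref{eq:approx} implies $\lambda_k(\mu) \ge \Lambda$. The following recent theorem therefore contains Theorem \ref{thm:milman}.

\begin{theorem}[Bizeul and Klartag {\cite[Theorem 1.1]{BiK26}}]\label{thm:bk}
If $\mu$ is $1$-log-concave and $\cP$ is the space of polynomials of degree less than $m$, then \eqref{eq:approx} holds with $\Lambda = m$.
\end{theorem}

Theorem \ref{thm:bk} does not distinguish between the different indices $k$ with $\lambda_k(\gamma) = m$. To do so, we add the monomials of degree $m$ to $\cP$ one at a time, in an order determined by $\Sigma$, and follow the improvement in $\Lambda$.

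\subsection{Our results}
For $k \ge 1$, we call $m = \lambda_k(\gamma)$ the \emph{level} of $k$. The \emph{position} of $k$ in its level is
$$j = k + 1 - \binom{n + m - 1}{n} \in \left\{1, \ldots, \binom{n + m - 1}{m}\right\}.$$
Let $d(k)$ be the least number of variables in which there are $j$ monomials of degree $m$:
$$d(k) = \min\left\{d \ge 1 : \binom{d + m - 1}{m} \ge j\right\}.$$
Thus $d(k) = k$ for $k \le n$, and in each level $d(k)$ increases from $1$ to $n$.

\begin{theorem}\label{thm:rigidity}
Let $\mu$ be $1$-log-concave on $\R^n$, let $k \ge 1$ have level $m$, and put $\delta = \lambda_k(\mu) - \lambda_k(\gamma)$.
\begin{enumerate}
\item[(i)] If $\delta = 0$, then $\mu$ has a Gaussian factor of dimension $d(k)$. For every $n$ and $k$, this dimension is best possible.
\item[(ii)] In general,
$$\sigma_{d(k)} \ge 1 - 2m\delta.$$
If $k$ is the first or the last index of its level, the factor $m$ can be omitted.
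\end{enumerate}
\end{theorem}

For instance, if $k$ is the last index of any level, then the single number $\lambda_k(\mu)$ identifies the Gaussian, up to translation, among all $1$-log-concave measures. Moreover, for such $k$ one has $(1 - 2\delta) I \le \Sigma \le I$, however large $n$ and $k$ are. The linear dependence on $\delta$ in (ii) is sharp for every $n$ and $k$; see \S\ref{sec:equality}.

Part (ii) also gives an approximate splitting. Suppose that $u_1, \ldots, u_d$ have mean zero, variance one, gradients that are orthogonal in $L^2(\mu)$, and $\int |\nabla u_i|^2\dmu \le 1 + \epsilon$. By \cite{CF20}, $\mu$ is then within $W_1$-distance $C_d\sqrt\epsilon$ of a measure with a Gaussian factor of dimension $d$, where $C_d$ depends only on $d$. When $m\delta \le \frac14$, part (ii) shows that the normalized principal coordinates satisfy these hypotheses with $d = d(k)$ and $\epsilon = 4m\delta$.

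Theorem \ref{thm:rigidity} is deduced from a more precise inequality. Choose orthonormal coordinates in which $\Sigma = \operatorname{diag}(\sigma_1, \ldots, \sigma_n)$, and for a multi-index $\alpha \ne 0$ put
$$\bar\sigma(\alpha) = \frac{1}{|\alpha|}\sum_{i = 1}^n \alpha_i \sigma_i.$$
List the multi-indices as $\alpha^0 = 0, \alpha^1, \alpha^2, \ldots$ by increasing degree, and within each degree by decreasing $\bar\sigma$, breaking ties arbitrarily. Then $|\alpha^k| = \lambda_k(\gamma)$. Let $\cP_k$ be the span of the $k$ monomials $x^{\alpha^0}, \ldots, x^{\alpha^{k - 1}}$.

\begin{theorem}\label{thm:main}
Let $\mu$ be $1$-log-concave on $\R^n$, let $k \ge 1$ have level $m$, and write $\lambda_1 = \lambda_1(\mu)$ and $s = \bar\sigma(\alpha^k)$. Then \eqref{eq:approx} holds with $\cP = \cP_k$ and
\begin{equation}\label{eq:Lambda}
\Lambda = m - 1 + \max\left\{\lambda_1, \ \frac{1 + \lambda_1}{1 + \lambda_1 s}\right\}.
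\end{equation}
In particular,
\begin{equation}\label{eq:main}
\lambda_k(\mu) \ge \Lambda \ge \lambda_k(\gamma) + \frac{1 - s}{1 + s}.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} contains Theorems \ref{thm:milman}, \ref{thm:klartag} and \ref{thm:bk}. For $k = 1$, the inequality $\lambda_1 \ge (1 + \lambda_1)/(1 + \lambda_1\sigma_1)$ is exactly Theorem \ref{thm:klartag}. The first term of the maximum gives
$$\lambda_k(\mu) - \lambda_k(\gamma) \ge \lambda_1(\mu) - 1 \qquad \text{for all } k \ge 1,$$
of which the case $k = n + 1$ is the bound of Cordero-Erausquin quoted above. It also improves the constant $m$ in Theorem \ref{thm:bk} to $m - 1 + \lambda_1$, a strict improvement for every measure without a Gaussian factor.

\begin{remark}
For the intermediate indices of a level, we do not determine the optimal dependence on $m$ in Theorem \ref{thm:rigidity}(ii). What we prove to be optimal is the dimension $d(k)$ and the power of $\delta$.
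\end{remark}

\subsection{Outline of the proof}
Start with a function orthogonal to $\cP_k$, and apply to it $m$ times the adjoint of the operation of taking a primitive. This produces symmetric tensor fields of orders $1, \ldots, m$. The first $m - 1$ of them have mean zero, and a Bochner-type estimate shows that each contributes $1$ to $\Lambda$. This estimate, and the recursion by which it is iterated, are due to Balasubramanian and Kasiviswanathan \cite{BaK26}, who used them in their proof of the Kannan--Lov\'asz--Simonovits conjecture. We include a short proof of the estimate, based on an identity in the group algebra of $S_3$.

The covariance enters at the last step. There we use a tensor version of Klartag's argument for Theorem \ref{thm:klartag}, in the form for functions other than eigenfunctions given by Putterman \cite[Proposition 5]{P26}. The entries of the mean of the last field are the inner products of the original function with the monomials of degree $m$. Our ordering makes the entries that carry the most variance vanish, and this yields the number $\bar\sigma(\alpha^k)$.

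Section \ref{sec:prelims} sets up the tensor fields, and \S\ref{sec:bochner} proves the Bochner estimate. Theorem \ref{thm:main} is proved in \S\ref{sec:cov} and Theorem \ref{thm:rigidity} in \S\ref{sec:equality}. The last section also treats equality in Milman's reverse comparison, for measures less log-concave than the Gaussian.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notations}
We write $\Sym^r$ for the symmetric tensors of order $r$ on $\R^n$, with $\Sym^0 = \R$. For tensors of the same order, $M \cdot N = \sum_J M_J N_J$, where $J$ runs over all ordered tuples of indices, and $|M|^2 = M \cdot M$. The symbols $\inp{\cdot}{\cdot}$ and $\norm{\cdot}$ are reserved for $L^2(\mu)$. A matrix acts on a tensor through its first index.

The \emph{type} $\alpha(J)$ of a tuple $J$ is the multi-index that counts the occurrences of $1, \ldots, n$ in $J$. For $M \in \Sym^m$, averaging over the index on which $\Sigma$ acts gives
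\begin{equation}\label{eq:average}
\Sigma M \cdot M = \sum_J \bar\sigma(\alpha(J))\, M_J^2.
\end{equation}

\subsection*{Regular measures}
We call $\mu$ \emph{regular} if $d\mu = e^{-V}dx$ with $V \in C^\infty(\R^n)$ and $\nabla^2 V \ge I$. It suffices to prove Theorem \ref{thm:main} for regular measures and $f \in C_c^\infty(\R^n)$.

Indeed, let $X \sim \mu$ and $Z \sim \gamma$ be independent, and let $\mu_\epsilon$ be the law of $\sqrt{1 - \epsilon}\,X + \sqrt\epsilon\,Z$. It has a smooth positive density. It is $1$-log-concave by Pr\'ekopa's theorem, being an orthogonal projection of $\mu \otimes \gamma$. Its covariance is $(1 - \epsilon)\Sigma + \epsilon I$, so the same coordinates and the same space $\cP_k$ can be used for all $\epsilon$. Tensorization of the Poincar\'e inequality gives
$$\lambda_1(\mu_\epsilon)^{-1} \le (1 - \epsilon)\lambda_1(\mu)^{-1} + \epsilon.$$
As \eqref{eq:Lambda} is continuous, and nondecreasing in $\lambda_1$ for $s \le 1$, we get $\liminf_{\epsilon \to 0} \Lambda(\mu_\epsilon) \ge \Lambda(\mu)$. For $f \in C_c^\infty(\R^n)$, the integral $\int |\nabla f|^2\,d\mu_\epsilon$ converges to its value for $\mu$, and so does the Gram matrix of $f, x^{\alpha^0}, \ldots, x^{\alpha^{k - 1}}$. The monomials are linearly independent in $L^2(\mu)$, so \eqref{eq:approx} passes to the limit. It then extends to $H^1(\mu)$ by density.

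Until the end of \S\ref{sec:cov}, $\mu$ is regular. By the usual truncation and cutoff arguments, every $f \in H^1_{\mathrm{loc}}(\R^n)$ with $\nabla f \in L^2(\mu)$ then belongs to $H^1(\mu)$, and satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\lambda_1 \Var_\mu(f) \le \norm{\nabla f}^2.
\end{equation}

The gradient of a tensor field and its formal adjoint are
$$(\nabla F)_{iJ} = \partial_i F_J, \qquad (\nabla^*\xi)_J = \sum_i \partial_i^*\xi_{iJ}, \qquad \partial_i^* = -\partial_i + \partial_i V.$$
Since $\partial_j\partial_i^* - \partial_i^*\partial_j = \partial_{ij}V$, integration by parts gives the Bochner formula: for every smooth, compactly supported field $\xi$ with values in $\R^n \otimes \Sym^r$,
\begin{equation}\label{eq:bochner}
\norm{\nabla^*\xi}^2 = \inp{(\nabla^2 V)\xi}{\xi} + \int \sum_{i, j, J} \partial_i\xi_{jJ}\,\partial_j\xi_{iJ}\dmu.
\end{equation}

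\subsection*{Primitives of tensor fields}
Following \cite{BaK26}, let $\cC_r$ be the closed subspace of $L^2(\mu; \Sym^r)$ consisting of the fields whose distributional gradient is a fully symmetric tensor. It contains the constant fields, and $\cC_0 = L^2(\mu)$. Let $P$ be the orthogonal projection of $L^2(\mu; \Sym^r)$ onto $\cC_r$.

If $G \in \cC_{r + 1}$, then for each $J$ the vector field $(G_{iJ})_{i \le n}$ is curl-free. It is therefore the gradient of a unique mean-zero function $F_J \in H^1(\mu)$. By uniqueness $F$ is symmetric, and $F \in \cC_r$ because $\nabla F = G$. Writing $F = TG$, we obtain operators
$$T : \cC_{r + 1} \to \cC_r, \qquad T^* : \cC_r \to \cC_{r + 1},$$
whose norms are at most $\lambda_1^{-1/2}$ by \eqref{eq:poincare}. We omit $r$ from the notation.

If $F \in \cC_r$ has mean zero and its components lie in $H^1(\mu)$, then $\nabla F \in \cC_{r + 1}$ and $F = T\nabla F$. Hence
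\begin{equation}\label{eq:cs}
\norm{F}^2 = \inp{T^*F}{\nabla F} \le \norm{T^*F}\,\norm{\nabla F}.
\end{equation}

\section{The Bochner estimate for symmetric tensors}\label{sec:bochner}

This section proves the following estimate, which is a form of the operator comparison in \cite{BaK26}.

\begin{proposition}\label{prop:step}
Let $F \in \cC_r$ have mean zero, and let $G = T^*F$. Then the components of $G$ lie in $H^1(\mu)$, and
$$\norm{G}^2 + \norm{\nabla G}^2 \le \norm{F}^2.$$
\end{proposition}

Formally, $F = P\nabla^*G$. Without the projection $P$, the estimate would follow at once from \eqref{eq:bochner}, so the task is to bound the part of $\nabla^*G$ that $P$ removes. We start with some linear algebra.

For $r \ge 1$, let $\cH_r$ be the orthogonal complement of $\Sym^{r + 1}$ in $\R^n \otimes \Sym^r$. On tensors of order $r + 2$, let $\tau_{ab}$ exchange the $a$th and $b$th indices. Let $\Alt$ be the orthogonal projection that antisymmetrizes the first three indices, so that
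$$6\Alt = 1 - \tau_{12} - \tau_{13} - \tau_{23} + \tau_{12}\tau_{23} + \tau_{23}\tau_{12}.$$

\begin{lemma}\label{lem:algebra}
Every $\eta \in \R^n \otimes \cH_r$ satisfies $\tau_{12}\eta \cdot \eta \ge -6\,|\Alt\eta|^2$.
\end{lemma}

\begin{proof}
The tensor $\eta$ is symmetric in its last $r$ indices, and its symmetrization in the last $r + 1$ indices vanishes. Thus $\eta + \sum_{l = 3}^{r + 2} \tau_{2l}\eta = 0$. If $\zeta$ is also symmetric in its last $r$ indices, then $\tau_{2l}\eta \cdot \zeta$ does not depend on $l \ge 3$, and so
$$\tau_{23}\eta \cdot \zeta = -\frac1r\,\eta \cdot \zeta.$$
Put $q = \tau_{12}\eta \cdot \eta$. Using the last identity with $\zeta = \eta$ and with $\zeta = \tau_{12}\eta$, we find
$$6\,|\Alt\eta|^2 = \left(1 + \frac1r\right)|\eta|^2 - \tau_{13}\eta \cdot \eta - \left(1 + \frac2r\right)q \ge -\left(1 + \frac2r\right)q.$$
This proves the lemma when $q < 0$, and otherwise there is nothing to prove.
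\end{proof}

\begin{lemma}\label{lem:hodge}
If $G = \nabla^{r + 1}\psi$ with $\psi \in C_c^\infty(\R^n)$, then
$$\norm{P\nabla^*G}^2 \ge \norm{G}^2 + \norm{\nabla G}^2.$$
\end{lemma}

\begin{proof}
Put $Y = \nabla^*G$, $K = \nabla^2 V - I \ge 0$ and $\kappa = \inp{KG}{G}$. Since $\nabla G$ is symmetric, \eqref{eq:bochner} reads
$$\norm{Y}^2 = \norm{G}^2 + \norm{\nabla G}^2 + \kappa.$$
We must therefore show that $\norm{Y - PY}^2 \le \kappa$. This is trivial for $r = 0$. For $r \ge 1$ we use H\"ormander's duality method \cite{H65}.

Let $\pi$ be the orthogonal projection of $\R^n \otimes \Sym^r$ onto $\cH_r$. Consider $S = \pi\nabla$, from $L^2(\mu; \Sym^r)$ to $L^2(\mu; \cH_r)$, and $D = \Alt\nabla$, defined on $L^2(\mu; \cH_r)$. Give both operators their maximal domains, so that they are closed and densely defined. Then $\ker S = \cC_r$. Also $DS = 0$. Indeed, $\nabla SF = \nabla\nabla F - \nabla(1 - \pi)\nabla F$; the first term is symmetric in its first two indices, and the second in its second and third indices.

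For smooth, compactly supported $\xi$ with values in $\cH_r$, formula \eqref{eq:bochner} and Lemma \ref{lem:algebra}, applied to $\eta = \nabla\xi$, give
$$\inp{(\nabla^2 V)\xi}{\xi} \le \norm{\nabla^*\xi}^2 + 6\norm{D\xi}^2.$$
Now let $\xi \in \Dom S^* \cap \ker D$, so that $\nabla^*\xi = S^*\xi$ as distributions. We can approximate $\xi$, $\nabla^*\xi$ and $D\xi$ simultaneously in $L^2(\mu)$ using smooth, compactly supported fields. First multiply by a cutoff $\chi(x/R)$, whose commutators with $\nabla^*$ and $D$ have norm $O(1/R)$. Then mollify, noting that the principal parts of both operators have constant coefficients and that $V$ and $\nabla V$ are locally bounded. By Fatou's lemma,
$$\int K\xi \cdot \xi\dmu \le \int (\nabla^2 V)\xi \cdot \xi\dmu \le \norm{S^*\xi}^2.$$

Next, differentiating $Y$ gives
$$\partial_a Y_J = \sum_i (\partial_{ai}V)\,G_{iJ} + \sum_i \partial_i^*\partial_i G_{aJ}.$$
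The last sum is a symmetric tensor in $(a, J)$, as is $G$ itself, so $SY = \pi(KG)$. The Cauchy--Schwarz inequality for the nonnegative matrix $K$ now yields
\begin{equation}\label{eq:duality}
|\inp{Y}{S^*\xi}| = |\inp{KG}{\xi}| \le \sqrt\kappa\,\norm{S^*\xi}
\end{equation}
for $\xi \in \Dom S^* \cap \ker D$. Since $\ker D$ is closed and contains the range of $S$, its orthogonal complement lies in $\ker S^*$. Hence \eqref{eq:duality} holds for all $\xi \in \Dom S^*$. The range of $S^*$ is dense in $(\ker S)^\perp = \cC_r^\perp$, and we conclude that $\norm{Y - PY} \le \sqrt\kappa$.
\end{proof}

\begin{lemma}\label{lem:density}
The fields $P\nabla^*\nabla^{r + 1}\psi$, with $\psi \in C_c^\infty(\R^n)$, form a dense subspace of the mean-zero fields in $\cC_r$.
\end{lemma}

\begin{proof}
These fields are orthogonal to the constants. Suppose that $F \in \cC_r$ is orthogonal to all of them; we show that $F$ is constant.

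Put $\varphi = T^rF$. Then $F = \nabla^r\varphi$, and $\nabla^i\varphi \in L^2(\mu)$ for $0 \le i \le r$. The assumption on $F$ says that $\operatorname{div}^{r + 1}(e^{-V}\nabla^{r + 1}\varphi) = 0$ as distributions. This equation has smooth coefficients and principal part $e^{-V}\Delta^{r + 1}$, so $\varphi$ is smooth by elliptic regularity.

Let $\chi \in C_c^\infty(\R^n; [0, 1])$ equal $1$ near the origin, and put $\chi_R = \chi(\cdot/R)$ for $R \ge 1$. Taking $\psi = \chi_R^{2r + 2}\varphi$, we get
$$\inp{\nabla^{r + 1}\varphi}{\nabla^{r + 1}(\chi_R^{2r + 2}\varphi)} = 0.$$
The derivatives of $\chi_R^{2r + 2}$ of orders $1, \ldots, r + 1$ are bounded by a constant multiple of $R^{-1}\chi_R^{r + 1}$. By the Leibniz rule,
$$\norm{\chi_R^{r + 1}\nabla F}^2 \le \frac{C}{R}\,\norm{\chi_R^{r + 1}\nabla F}\sum_{i = 0}^r \norm{\nabla^i\varphi},$$
with $C$ independent of $R$. Letting $R \to \infty$ gives $\nabla F = 0$.
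\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Suppose first that $F = P\nabla^*G_0$, where $G_0 = \nabla^{r + 1}\psi$ and $\psi \in C_c^\infty(\R^n)$. For every $U \in \cC_{r + 1}$,
$$\inp{F}{TU} = \inp{\nabla^*G_0}{TU} = \inp{G_0}{U}.$$
Thus $T^*F = G_0$, and the estimate is Lemma \ref{lem:hodge}. The general case follows from Lemma \ref{lem:density}, the continuity of $T^*$, and the completeness of $H^1(\mu)$.
\end{proof}

\section{Improving the comparison by the covariance}\label{sec:cov}

Fix $k \ge 1$, and let $m$, $s$ and $\Lambda$ be as in Theorem \ref{thm:main}. Let $h \in L^2(\mu)$ be nonzero and orthogonal to $\cP_k$, and define $F_r \in \cC_r$ by
$$F_0 = h, \qquad F_{r + 1} = T^*F_r.$$
The orthogonality of $h$ to $\cP_k$ controls the means of these fields.

\begin{lemma}\label{lem:means}
The fields $F_0, \ldots, F_{m - 1}$ have mean zero, and $M = \int F_m\dmu$ satisfies
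$$|M|^2 \le s\,\norm{F_{m - 1}}^2.$$
\end{lemma}

\begin{proof}
Let $J$ be a tuple of length $r$, and consider the constant field $E_J = \frac{1}{r!}\nabla^r x^{\alpha(J)}$. This is the symmetrization of the basis tensor indexed by $J$, so $N \cdot E_J = N_J$ for all $N \in \Sym^r$. Hence
$$\int (F_r)_J\dmu = \inp{F_r}{E_J} = \inp{h}{T^rE_J}.$$
The function $T^rE_J$ differs from $x^{\alpha(J)}/r!$ by a polynomial of degree less than $r$. Since $\cP_k$ contains all polynomials of degree less than $m$, we obtain
$$\int (F_r)_J\dmu = \frac{1}{r!}\inp{h}{x^{\alpha(J)}} \qquad (0 \le r \le m).$$

For $r < m$ the right-hand side vanishes. For $r = m$ it vanishes whenever $\alpha(J)$ precedes $\alpha^k$ in our list. Thus $M_J \ne 0$ only if $\bar\sigma(\alpha(J)) \le s$. If $b$ is the barycenter of $\mu$, then $(TM)_J = \sum_i M_{iJ}(x_i - b_i)$. So \eqref{eq:average} gives
$$\norm{TM}^2 = \Sigma M \cdot M \le s|M|^2.$$
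Finally,
$$|M|^2 = \inp{F_m}{M} = \inp{F_{m - 1}}{TM} \le \sqrt s\,|M|\,\norm{F_{m - 1}},$$
which is the claim.
\end{proof}

\begin{proposition}\label{prop:dual}
We have $\Lambda\norm{T^*h}^2 \le \norm{h}^2$.
\end{proposition}

\begin{proof}
Since $h$ has mean zero,
\begin{equation}\label{eq:pairing}
\inp{h}{f} = \inp{h}{T\nabla f} = \inp{F_1}{\nabla f} \qquad \text{for all } f \in C_c^\infty(\R^n).
\end{equation}
In particular $F_1 \ne 0$. By Lemma \ref{lem:means} and Proposition \ref{prop:step}, the fields $F_1, \ldots, F_m$ have components in $H^1(\mu)$. Applying \eqref{eq:cs} successively to $F_1, \ldots, F_{m - 1}$ shows that $F_2, \ldots, F_m$ are nonzero as well. We may therefore define
$$a_r = \frac{\norm{F_r}^2}{\norm{F_{r + 1}}^2} \qquad (0 \le r \le m - 1),$$
and we need to prove that $a_0 \ge \Lambda$.

For $r \le m - 2$, both $F_r$ and $F_{r + 1}$ have mean zero. Proposition \ref{prop:step} and \eqref{eq:cs} give
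$$\norm{F_r}^2 \ge \norm{F_{r + 1}}^2 + \norm{\nabla F_{r + 1}}^2 \ge \norm{F_{r + 1}}^2 + \frac{\norm{F_{r + 1}}^4}{\norm{F_{r + 2}}^2}.$$
That is, $a_r \ge 1 + a_{r + 1}$, and so
\begin{equation}\label{eq:chain}
a_0 \ge m - 1 + a_{m - 1}.
\end{equation}

We bound $a_{m - 1}$ in two ways. The bound on the norm of $T^*$ gives $a_{m - 1} \ge \lambda_1$. Alternatively, apply Proposition \ref{prop:step} to $F_{m - 1}$, then \eqref{eq:poincare} to each component of $F_m$, and then Lemma \ref{lem:means}:
\begin{align*}
\norm{F_{m - 1}}^2 &\ge \norm{F_m}^2 + \lambda_1\left(\norm{F_m}^2 - |M|^2\right) \\
&\ge (1 + \lambda_1)\norm{F_m}^2 - \lambda_1 s\,\norm{F_{m - 1}}^2.
\end{align*}
Hence $a_{m - 1} \ge (1 + \lambda_1)/(1 + \lambda_1 s)$. Inserting the two bounds in \eqref{eq:chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{sec:prelims}, we may assume that $\mu$ is regular and $f \in C_c^\infty(\R^n)$. Let $p$ be the orthogonal projection of $f$ onto $\cP_k$, and put $h = f - p$, which we may assume to be nonzero. By \eqref{eq:pairing} and Proposition \ref{prop:dual},
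$$\norm{h}^2 = \inp{h}{f} = \inp{T^*h}{\nabla f} \le \Lambda^{-1/2}\norm{h}\,\norm{\nabla f}.$$
This is \eqref{eq:approx}. As $\dim\cP_k = k$, it implies $\lambda_k(\mu) \ge \Lambda$. The second inequality in \eqref{eq:main} holds because $\lambda_1 \ge 1$ and $s \le 1$ give $(1 + \lambda_1)/(1 + \lambda_1 s) \ge 2/(1 + s)$.
\end{proof}

\section{Cases of equality and near-equality}\label{sec:equality}

We first test Theorem \ref{thm:rigidity} on Gaussian measures. Let $k$ have level $m$ and position $j$. For $0 \le d \le n$ and $0 < t < 1/m$, let $\mu_{d, t}$ be the centered Gaussian with variance $1$ in the first $d$ coordinates and variance $1/(1 + t)$ in the others. Its eigenvalues are the numbers
$$|\alpha| + t(\alpha_{d + 1} + \cdots + \alpha_n).$$
Those with $|\alpha| < m$ are less than $m$, those with $|\alpha| = m$ lie in $[m, m + mt]$, and the rest are at least $m + 1$. Exactly $\binom{d + m - 1}{m}$ of them equal $m$. Therefore
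\begin{equation}\label{eq:example}
\lambda_k(\mu_{d, t}) = \lambda_k(\gamma) \quad \Longleftrightarrow \quad d \ge d(k).
\end{equation}
For $d = d(k) - 1$, the deficit satisfies $0 < \delta \le mt$, while
$$1 - \sigma_{d(k)} = \frac{t}{1 + t} \ge \frac{\delta}{2m}.$$
Letting $t \to 0$ shows that the term $2m\delta$ in Theorem \ref{thm:rigidity}(ii) cannot be replaced by any $o(\delta)$.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Put $d = d(k)$ and $s = \bar\sigma(\alpha^k)$. By \eqref{eq:main}, $1 - s \le 2\delta$.

By the definition of $d$, fewer than $j$ multi-indices of degree $m$ are supported in $\{1, \ldots, d - 1\}$. So among the first $j$ multi-indices of degree $m$ in our list, there is one, $\beta$, with $\beta_i \ge 1$ for some $i \ge d$. Since $\alpha^k$ is the $j$th multi-index of degree $m$, we have $\bar\sigma(\beta) \ge s$. Hence
\begin{equation}\label{eq:count}
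\frac{1 - \sigma_d}{m} \le \frac1m\sum_{l = 1}^n \beta_l(1 - \sigma_l) = 1 - \bar\sigma(\beta) \le 1 - s.
\end{equation}
This gives $\sigma_d \ge 1 - 2m\delta$. If $k$ is the first index of its level, then $d = 1$ and $s = \sigma_1$. If it is the last, then $d = n$ and $s = \sigma_n$. In both cases $\sigma_d = s \ge 1 - 2\delta$, and (ii) is proved.

Now suppose that $\delta = 0$, so that $\sigma_1 = \cdots = \sigma_d = 1$. Translate $\mu$ so that it is centered, and let $\rho$ be its Lebesgue density. For $i \le d$, the nonnegative quadratic form $f \mapsto \int |\nabla f|^2\dmu - \Var_\mu(f)$ on $H^1(\mu)$ vanishes at $f = x_i$. Its first variation at $x_i$ must vanish too:
$$\int \partial_i g\dmu = \int x_i\,g\dmu \qquad \text{for all } g \in C_c^\infty(\R^n).$$
In other words, $\partial_i\rho = -x_i\rho$ as distributions on $\R^n$. Thus $e^{(x_1^2 + \cdots + x_d^2)/2}\rho$ does not depend on $x_1, \ldots, x_d$, and $\mu$ has a Gaussian factor of dimension $d$.

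Finally, $\mu_{d(k), t}$ attains equality by \eqref{eq:example}, and it has no Gaussian factor of dimension $d(k) + 1$. This completes the proof of (i).
\end{proof}

Milman \cite{M18} also proved that \eqref{eq:milman} is reversed when $\nabla^2 V \le I$. Rigidity and stability hold in that case too, with positions counted from the end of the level. The proof is simpler, because the projection $P$ does not appear.

\begin{proposition}\label{prop:reverse}
Let $d\mu = e^{-V}dx$ be a probability measure with $V \in C^\infty(\R^n)$ and $\nabla^2 V \le I$. Let $k \ge 1$ have level $m$, put $j = \binom{n + m}{n} - k$, and let $d$ be the least positive integer with $\binom{d + m - 1}{m} \ge j$. If $\lambda_k(\mu) \ge m - \delta$ for some $0 \le \delta < 1$, then the matrix $B = \int (I - \nabla^2 V)\dmu$ has at least $d$ eigenvalues in $[0, m\delta]$. If $\delta = 0$, then $\mu$ has a Gaussian factor of dimension $d$.
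\end{proposition}

\begin{proof}
The spectrum below $\lambda_k(\mu) > 0$ is finite, and $0$ is a simple eigenvalue. So $\mu$ satisfies a Poincar\'e inequality, and hence has moments of all orders \cite{GM83}.

Let $F = \nabla^r p$ and $G = \nabla F$, where $p \in C_c^\infty(\R^n)$. From $\norm{G}^2 = \inp{F}{\nabla^*G}$ and \eqref{eq:bochner}, which requires no convexity,
\begin{equation}\label{eq:reverse}
\norm{G}^4 \le \norm{F}^2\left(\norm{\nabla G}^2 + \norm{G}^2 - \int (I - \nabla^2 V)G \cdot G\dmu\right).
\end{equation}
By a cutoff and Fatou's lemma, \eqref{eq:reverse} also holds when $p$ is a polynomial. Taking $p$ linear shows that $B$ is finite and $0 \le B \le I$. If $p$ has degree $\ell \ge 1$ and $M = \nabla^\ell p$, divide \eqref{eq:reverse} by $\norm{F}^2\norm{G}^2$ and sum over $r = 0, \ldots, \ell - 1$. Keeping the last integral only for $r = \ell - 1$, we get
\begin{equation}\label{eq:markov}
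\frac{\norm{\nabla p}^2}{\norm{p}^2} \le \ell - \frac{BM \cdot M}{|M|^2}.
\end{equation}

Diagonalize $B$, with eigenvalues $b_1 \le \cdots \le b_n$, and put $\bar b(\alpha) = \sum_i \alpha_i b_i/|\alpha|$. From the monomials of degree at most $m$, remove $j - 1$ monomials of degree $m$ with the smallest values of $\bar b$. Let $b_*$ be the least value of $\bar b$ on the remaining monomials of degree $m$. The $k + 1$ monomials that remain span a space on which, by \eqref{eq:markov} and the analogue of \eqref{eq:average} for $B$, the Rayleigh quotient is at most $m - b_*$. Hence $b_* \le \delta$. The counting argument used for \eqref{eq:count} gives $b_d \le mb_* \le m\delta$.

If $\delta = 0$, then the continuous nonnegative matrix field $I - \nabla^2 V$ annihilates $e_1, \ldots, e_d$ at every point. So $\partial_i V - x_i$ is constant for $i \le d$, which gives the Gaussian factor.
\end{proof}

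\end{document}
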